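# The exact rate for the heat-equation solution of a differential equation driven by a very rough fBm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoshnevisan, Swanson, Xiao and Zhang used a stochastic heat equation to solve $dY=g(Y)\,dX$, where $X$ is a fractional Brownian motion (fBm) of index $H\le 1/4$ and $g$ is Lipschitz. The equation holds in the sense that the quotient of increments converges in probability to $g(Y_t)$. We prove the sharp form of their theorem for every $H<1/2$, still assuming only that $g$ is Lipschitz. Their error exponent $2H/(1+H)$ improves to $2H$. We identify the leading term of the error and show that the probability in their theorem is asymptotic to a constant times $\varepsilon^H$. The constant is positive in every nontrivial case. In those cases the convergence is not almost sure, and $Y$ is not a function of $X$.

## 1. Introduction

### 1.1 Previous results

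Let $0<H\le1/4$ and let $g$ be Lipschitz. Theorem 1.1 of [KSXZ] constructs an fBm $X$ and a process $Y_t=u(t,0)$, where $u$ solves a nonlinear fractional heat equation, such that
$$Q_{t,\varepsilon}:=\frac{Y_{t+\varepsilon}-Y_t}{X_{t+\varepsilon}-X_t}\longrightarrow g(Y_t)\quad\text{in probability as }\varepsilon\downarrow0 .$$
The proof shows that, away from time zero, the remainder
$$R_{s,t}:=Y_t-Y_s-g(Y_s)(X_t-X_s)$$
is $O(|t-s|^{2H/(1+H)})$ in every $L^k$. The best later results known to me are of three kinds.

* **Smooth coefficients.** For the ordinary heat equation on the circle with white noise ($H=1/4$) and $g\in C^5$, Hairer and Pardoux [HP] obtain a pathwise bound with every exponent below $2H$. Their regularity structure also gives higher-order expansions, in which $gg'$ multiplies an iterated integral.
* **Lipschitz coefficients, initial time.** For $H=1/4$, Khoshnevisan, Kim and Mueller [KKM] obtain the sharp order for linearization at the initial time; see also [KLPX]. There the frozen coefficient does not anticipate the noise.
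* **Lipschitz coefficients, positive times.** Wang and Xiao [WX] extend the method of [KSXZ] to spatially colored noise. Spatial and space-time versions are in [FKM, HL]. The recent papers [ZQ, QTWX] treat spatially rough noise, which is not considered here. Their temporal exponents are below $2H/(1+H)$, where $H$ is the temporal index.

### 1.2 Setting

Let $d\ge1$ and $0<\beta<\alpha\le2$. Assume either that $\beta<d$ and $\Lambda(x)=c|x|^{-\beta}$, or that $d=\beta=1$ and $\Lambda=c\,\delta_0$. Put
$$H=\frac{\alpha-\beta}{2\alpha}.$$
Every $H\in(0,1/2)$ occurs, already with $d=1$.

Let $W$ be the isonormal Gaussian process on the Hilbert space $\mathcal H$ with inner product
$$\langle f,h\rangle=\int_{\mathbb R}\int_{\mathbb R^d} f(s,y)\,(\Lambda*h(s,\cdot))(y)\,dy\,ds .$$
Let $(\mathcal F_t)_{t\in\mathbb R}$ be its filtration. Stochastic integrals are Itô–Walsh integrals, and $\|\cdot\|_k$ is the $L^k(\Omega)$ norm.

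Let $p_r$ have Fourier transform $e^{-r|\xi|^\alpha/2}$ for $r>0$, and set $p_r=0$ for $r\le0$. For $z=(t,x)$ put
$$P_z(s,y)=p_{t-s}(x-y),\qquad o=(0,0),\qquad V(z)=W(P_z-P_o),\qquad X_t=V(t,0).$$
This is the pinned-string construction of [MT]. Section 2 shows that $X$ is a multiple of a standard fBm of index $H$. We choose $c$ so that $X$ is standard.

Let $g:\mathbb R\to\mathbb R$ be Lipschitz. Set $Y_t=u(t,0)$, where $u$ is the mild solution of
$$\partial_tu=-\tfrac12(-\Delta)^{\alpha/2}u+g(u)\dot W,\qquad u(0,\cdot)=u_0 .$$
Write $1_{>\tau}$ for the indicator of $\{(s,y):s>\tau\}$. We consider two initial conditions, each with a time interval $I$.

* **(B) Bounded start.** The function $u_0$ is deterministic, bounded and measurable, and $I=[t_*,T]$ with $t_*>0$.
* **(M) Matched start.** Here $u_0(x)=y_0+g(y_0)\,W\big(1_{>-1}(P_{(0,x)}-P_o)\big)$, so that $Y_0=y_0$, and $I=[0,T]$.

Up to normalization, the process of [KSXZ] is case (B) with white noise and constant $u_0$.

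### 1.3 The result

Set $g'=0$ where $g$ is not differentiable, and let $G=gg'$.

**Theorem 1.** In both cases, $Y$ is Hölder continuous on $I$ of every order below $H$, and the following hold for every $k\ge2$.

**(a) Optimal exponent.** For $s<t$ in $I$,
$$\|R_{s,t}\|_k\le C|t-s|^{2H}.$$
Almost surely, $\sup_{s<t\in I}|R_{s,t}|/|t-s|^{\gamma}<\infty$ for every $\gamma<2H$.

**(b) Leading term.** There is a continuous process $A$ in the second Wiener chaos, not depending on $g$ or $u_0$, such that for every $t>0$,
$$\Big\|R_{t,t+\varepsilon}-G(Y_t)\Big(\tfrac12(X_{t+\varepsilon}-X_t)^2+A_{t+\varepsilon}-A_t\Big)\Big\|_k=o(\varepsilon^{2H}).$$
The process $A$ is $2H$-self-similar with stationary increments. The variable $Z:=\frac12X_1^2+A_1$ is almost surely nonzero, and
$$\varepsilon^{-2H}\|R_{t,t+\varepsilon}\|_k\to\|G(Y_t)\|_k\,\|Z\|_k .$$

**(c) Exact rate in probability.** For all $\delta>0$ and $\varepsilon\in(0,1]$,
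$$\sup_{t\in I}\mathbb P\{|Q_{t,\varepsilon}-g(Y_t)|>\delta\}\le C\varepsilon^H/\delta .$$
For every $t>0$,
$$\lim_{\varepsilon\downarrow0}\varepsilon^{-H}\,\mathbb P\{|Q_{t,\varepsilon}-g(Y_t)|>\delta\}=\frac{\kappa}{\delta}\,\mathbb E|G(Y_t)|,$$
where $\kappa=\sqrt{2/\pi}\;\mathbb E\big[|A_1|\,\big|\,X_1=0\big]\in(0,\infty)$.

**(d) Nondegeneracy.** If $t>0$, $g$ is not constant and $g(\mathbb EY_t)\ne0$, then $\mathbb P\{G(Y_t)\ne0\}>0$.

**(e) No almost sure or strong version.** Fix $t>0$. Almost surely on $\{G(Y_t)\neq0\}$, we have $\limsup_{\varepsilon\downarrow0}|Q_{t,\varepsilon}|=\infty$, where $\varepsilon$ ranges over the values at which the quotient is defined. If $\mathbb P\{G(Y_t)\ne0\}>0$, then $Y$ is not a measurable function of $X$.

For $u_0\equiv y_0$, and in case (M), we have $\mathbb EY_t=y_0$. Part (d) then excludes only constant $g$, for which $Y$ is Gaussian, and $g(y_0)=0$, for which $Y\equiv y_0$. Thus the rates in (a) and (c) are attained for every other Lipschitz $g$ and every $t>0$.

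For example, at $H=1/4$ the exponent $2/5$ of [KSXZ] becomes $1/2$, without the smoothness assumed in [HP]. For smooth $g$, the form of (b) is the one given by regularity structures. Its validity for all Lipschitz $g$, the bound (a) at this regularity, and parts (c)–(e) are, to my knowledge, new.

The theorem in [KSXZ] is stated uniformly over $t\in(0,T]$. Section 9 shows that this uniformity fails for constant initial data. The matched start restores it. I do not address the question of uniqueness in law raised in [KSXZ].

The loss in [KSXZ] comes from cutting the past at a single time. We instead freeze the coefficient separately on each dyadic block of the past, in the spirit of multilevel Schauder estimates [H] and stochastic sewing [L].

Constants $C$ may depend on $k$, $I$ and the data of the equation. For statements about a fixed $t>0$, we choose $I$ to contain $t$ in its interior.

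## 2. Kernel estimates

Write $[f]=\big\||f|\big\|_{\mathcal H}$. Since $\Lambda\ge0$, this norm is monotone in $|f|$ and dominates $\|f\|_{\mathcal H}$. For predictable $\Psi$, the Burkholder and Minkowski inequalities give
$$\Big\|\int\Psi\,dW\Big\|_k\le C\big[\,w\mapsto\|\Psi(w)\|_k\,\big].\tag{1}$$

Let $q_r(y)=r^{-d/\alpha}(1+|y|r^{-1/\alpha})^{-d-\alpha}$. We use the standard bounds
$$p_r+r^{1/\alpha}|\nabla p_r|+r|\partial_rp_r|\le Cq_r .\tag{2}$$
For the first two terms see [BG, BJ]; the case $\alpha=2$ is elementary. The third follows by differentiating the scaling relation for $p_r$.

For $\nu\in\{0,H\}$, the function $f(y)=q_r(y)|y|^{\alpha\nu}$ satisfies
$$\int f\le Cr^{\nu},\qquad \sup\Lambda*f\le Cr^{\nu+2H-1},\qquad \int f\,(\Lambda*f)\le Cr^{2\nu+2H-1}.\tag{3}$$
Indeed, for $r=1$ it is bounded and integrable. The general case follows by scaling, since $-\beta/\alpha=2H-1$.

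For distinct points $z=(t,x)$ and $z'=(t',x')$, put
$$\ell=\ell(z,z')=|t-t'|+|x-x'|^\alpha,\qquad \rho_z(w)=\ell(z,w)^H,\qquad K=P_{z'}-P_z .$$
For $j\ge0$, put
$$r_j=2^{j+1}\ell,\qquad t_j=t-r_j,\qquad z_j=(t_j,x),\qquad \theta_j=\frac{|t-t'|}{r_j}+\frac{|x-x'|}{r_j^{1/\alpha}} .$$
Split $K=\sum_{j\ge0}K^j$, where $K^0=K1_{>t_0}$ and $K^j=K1_{\{t_j<s\le t_{j-1}\}}$ for $j\ge1$. When $z=(t,0)$ and $z'=(t+\varepsilon,0)$, we write $K=K_{t,\varepsilon}$.

**Lemma 2.** We have
$$[K^j]\le C\theta_jr_j^H,\qquad [K^j\rho_z]\le C\theta_jr_j^{2H},\qquad [K]\le C\ell^H.\tag{4}$$
For $K=K_{t,\varepsilon}$, we also have
$$\theta_jr_j^{2H}\le 2^{-j(1-2H)}\varepsilon^{2H},\qquad [K\rho_z]\le C\varepsilon^{2H},\qquad \sup_w\langle P_w,|K|\rangle\le C\varepsilon^{2H}.\tag{5}$$

*Proof.* Let $j\ge1$ and $t_j<s\le t_{j-1}$. Along the segment from $z$ to $z'$, the time elapsed since $s$ is comparable to $r_j$, and the spatial displacement is at most $r_j^{1/\alpha}$. By (2),
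$$|K(s,y)|\le C\theta_j\,q_{r_j}(y-x).$$
Also $\rho_z(s,y)\le r_j^H+|y-x|^{\alpha H}$. Apply (3) and integrate over a time interval of length $r_j/2$. This gives the first two bounds in (4).

For $j=0$, the number $\theta_0$ is bounded below. Use $|K|\le P_z+P_{z'}$. The elapsed times are at most $3\ell$, and $\rho_z(s,y)\le C(\ell^H+|y-\bar x|^{\alpha H})$ for both $\bar x=x$ and $\bar x=x'$. Integrating (3) over $0<r<3\ell$ gives the same two bounds. Since $\theta_j\le C2^{-j/2}$ and $H<1/2$, summation gives $[K]\le C\ell^H$.

For $K_{t,\varepsilon}$ we have $\theta_j=2^{-j-1}$, which gives the first two bounds in (5). Finally, $P_w(s,\cdot)$ has mass at most one, so (3) gives
$$\langle P_w,|K|\rangle\le\int\sup\big(\Lambda*|K(s,\cdot)|\big)\,ds\le C\sum_j\theta_jr_j^{2H}\le C\varepsilon^{2H}.\qquad\square$$

In particular, $V$ is well defined, $\|V(w)-V(z)\|_k\le C\rho_z(w)$, and $V$ has a continuous version.

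**Scaling.** The map
$$\mathcal Uf(s,y)=\varepsilon^{-H-d/\alpha}f\big((s-t)/\varepsilon,\ \varepsilon^{-1/\alpha}y\big)$$
is unitary on $\mathcal H$ and sends $P_{(r,x)}$ to $\varepsilon^{-H}P_{(t+\varepsilon r,\,\varepsilon^{1/\alpha}x)}$. Hence $W^{t,\varepsilon}:=W\circ\mathcal U$ has the law of $W$. It also follows that $\|K_{t,\varepsilon}\|_{\mathcal H}=\varepsilon^H\|K_{0,1}\|_{\mathcal H}$. Thus $X$ is an fBm, and our normalization is $\|K_{0,1}\|_{\mathcal H}=1$.

If $\xi\in L^2(\mathcal F_{t-})$ and $F(W)\in L^2$, then
$$\mathbb E[\xi\,F(W^{t,\varepsilon})]\to\mathbb E\xi\;\mathbb EF(W)\qquad(\varepsilon\downarrow0).\tag{6}$$
By density, it suffices to take $\xi$ measurable for some $\mathcal F_s$ with $s<t$, and $F$ depending only on the noise after some time $-M$. The two factors are then independent once $M\varepsilon<t-s$.

## 3. The optimal exponent

In both cases $u_0$ is $\mathcal F_0$-measurable and $\sup_x\|u_0(x)\|_k<\infty$. The function $r^{2H-1}$ in (3) is locally integrable. The standard Picard iteration [D, FK] therefore gives a unique predictable mild solution with
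$$\sup_{t\le T+1,\ x}\|u(t,x)\|_k<\infty\quad\text{for all }k.$$

Put $\Phi(s,y)=g(u(s,y))$ for $s>0$. For $s\le0$, put $\Phi=0$ in case (B) and $\Phi=g(y_0)1_{>-1}$ in case (M). Using stochastic Fubini in case (M), the mild equation becomes
$$u(z)=\psi(z)+\int(P_z-P_o)\,\Phi\,dW.\tag{7}$$
Here $\psi(t,\cdot)=p_t*u_0$ in case (B), with $\psi(0,\cdot)=u_0$, and $\psi\equiv y_0$ in case (M).

Let $t\in I$ and $0\le t'\le T+1$. By (2) and the boundedness of $\psi$,
$$|\psi(z')-\psi(z)|\le C\min(1,\ |t-t'|+|x-x'|).\tag{8}$$
Since $\alpha H<1$, it follows from (1), (4) and (7) that
$$\|u(z')-u(z)\|_k\le C\ell(z,z')^H.\tag{9}$$
Kolmogorov's theorem now gives the Hölder continuity of $Y$.

Call $z=(t,x)$ *admissible* if $t\in I$ and, in case (M), $x=0$. For admissible $z$ and all $w=(s,y)$ with $s\le T+1$,
$$\|\Phi(w)-g(u(z))\|_k\le C\min(1,\rho_z(w)).\tag{10}$$
For $s>0$ this follows from (9). In case (M) with $-1<s\le0$, the left side is at most $C\|Y_t-y_0\|_k\le Ct^H$. In the remaining cases $\rho_z(w)$ is bounded below.

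Define the space-time remainder
$$\mathcal R(z,z')=u(z')-u(z)-g(u(z))\big(V(z')-V(z)\big).$$

**Proposition 3.** Let $z$ be admissible, $t'\ge0$ and $\ell=\ell(z,z')\le1$. Then
$$\|\mathcal R(z,z')\|_k\le C\begin{cases}\ell^{2H}&\text{if }x=x'\text{ or }\alpha-\beta<1,\\ \ell^{2H}\log(e/\ell)&\text{if }\alpha-\beta=1,\\ \ell^{1/\alpha}&\text{if }\alpha-\beta>1.\end{cases}$$
In every case the bound is $o(\ell^H)$.

*Proof.* By (7), $\mathcal R(z,z')=\psi(z')-\psi(z)+\sum_jS_j$, where
$$S_j=\int K^j\Phi\,dW-g(u(z))W(K^j).$$
The variable $\Phi(z_j)$ is $\mathcal F_{t_j}$-measurable, and $K^j$ is supported after time $t_j$. Therefore
$$S_j=\int K^j\big(\Phi-\Phi(z_j)\big)\,dW+\big(\Phi(z_j)-g(u(z))\big)W(K^j),\tag{11}$$
and the integrand is predictable. Apply (1) to the first term and Hölder's inequality to the second. By (4) and (10),
$$\|S_j\|_k\le C\theta_jr_j^H\min(1,r_j^H).\tag{12}$$

The temporal part of $\theta_j$ contributes at most $C\ell\sum_jr_j^{2H-1}\le C\ell^{2H}$ to the sum. The spatial part contributes at most
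$$C|x-x'|\Big(1+\sum_{j:\,r_j\le1}r_j^{2H-1/\alpha}\Big).$$
Now use $|x-x'|\le\ell^{1/\alpha}$, the identity $2\alpha H=\alpha-\beta$, and (8). $\square$

**Proof of Theorem 1(a).** The moment bound is Proposition 3 with $x=x'=0$. For $t-s>1$ it follows from boundedness of the moments.

Fix $\gamma<2H$. By the moment bound with large $k$ and the Borel–Cantelli lemma, there is a random $C'<\infty$ such that $|R_{s,t}|\le C'|t-s|^\gamma$ for all dyadic subintervals $[s,t]$ of $I$.

Given dyadic points $s<t$, partition $[s,t]$ into dyadic intervals $[s_i,s_{i+1}]$, with at most two of each length. Then
$$R_{s,t}=\sum_iR_{s_i,s_{i+1}}+\sum_i\big(g(Y_{s_i})-g(Y_s)\big)(X_{s_{i+1}}-X_{s_i}).\tag{13}$$
Since $X$ and $Y$ are $\gamma/2$-Hölder, both sums are at most a random constant times $|t-s|^\gamma$. Continuity extends the bound to all $s<t$. $\square$

## 4. The process $A$

For $L>0$, define
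$$v^L(w)=W(1_{>-L}P_w),\qquad A^L_t=\int P_{(t,0)}\,v^L\,dW-\tfrac12v^L(t,0)^2 .$$
Write $f^\pm(s,y)=\frac12(f(s,y)\pm f(s,-y))$ and $W^\pm(f)=W(f^\pm)$. Even and odd functions are orthogonal in $\mathcal H$, so $W^+$ and $W^-$ are independent.

**Lemma 4.** The limit $A_t=\lim_{L\to\infty}(A_t^L-A_0^L)$ exists in every $L^k$ and belongs to the second chaos. It has the following properties.

1. With $z=(t,0)$ and $K=K_{t,\varepsilon}$,
$$Z_{t,\varepsilon}:=\tfrac12(X_{t+\varepsilon}-X_t)^2+A_{t+\varepsilon}-A_t=\sum_jZ^j,$$
where
$$Z^j=\int K^j\big(V-V(z_j)\big)\,dW+\big(V(z_j)-V(z)\big)W(K^j),\qquad \|Z^j\|_k\le C2^{-j(1-2H)}\varepsilon^{2H}.$$
2. The pair $(X_r,A_r)_{r\ge0}$ built from $W^{t,\varepsilon}$ is
$$\big(\varepsilon^{-H}(X_{t+\varepsilon r}-X_t),\ \varepsilon^{-2H}(A_{t+\varepsilon r}-A_t)\big)_{r\ge0}.$$
3. We have $A=A^++A^-$ with both summands continuous. The pair $(X,A^+)$ is a function of $W^+$, and $A^-$ is a function of $W^-$. For each $r>0$, the law of $A_r^-$ has no atoms.

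*Proof.* Put $K_L=K1_{>-L}$. Then
$$A^L_{t+\varepsilon}-A^L_t+\tfrac12W(K_L)^2=\int K_Lv^L\,dW-v^L(z)W(K_L).$$
Split the right side into blocks as in (11). Uniformly in $L$, we have $\|v^L(w)-v^L(z)\|_k\le C\rho_z(w)$. So the $j$th block has norm at most $C2^{-j(1-2H)}\varepsilon^{2H}$.

The increments of $v^L$ converge in $L^k$ to those of $V$. Also, $V(w)-V(z_j)=W(P_w-P_{z_j})$ is adapted after time $t_j$. By (1) and dominated convergence, the $j$th block converges to $Z^j$, and we may sum over $j$. This proves existence and property 1.

Each $A_t^L$ is a second-chaos variable plus its mean, which is a constant multiple of $(t+L)^{2H}$. Since $2H<1$, the difference of the means tends to zero, so $A_t$ lies in the second chaos. Property 2 follows from the definition, because rescaling only moves the cutoff $-L$.

For property 3, split $v^L$ into its spatially even and odd parts. These are functions of $W^+$ and $W^-$ respectively, and the odd part vanishes at $y=0$. The kernel $P_{(t,0)}$ is even. An even integrand is integrated only against $W^+$, and an odd one only against $W^-$. This gives the decomposition, with
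$$A^-_{t+\varepsilon}-A_t^-=\int K_{t,\varepsilon}V^-\,dW .$$
The passage to the limit is justified by (5), because the odd parts of $v^L$ and $V$ have $L^k$ norm at most $C|y|^{\alpha H}$. The increments of $A$ and $A^-$ are $O(\varepsilon^{2H})$ in every $L^k$, so continuous versions exist.

For $0<s<r$, the function $p_{r-s}V^-(s,\cdot)$ is almost surely integrable and nonzero. The kernel $\Lambda$ is strictly positive definite, so the Itô isometry gives $\mathbb E(A_r^-)^2>0$. A nonzero element of the second chaos has the form $\sum_i\lambda_i(N_i^2-1)$, with independent standard normal $N_i$ and some $\lambda_i\ne0$. Its law has no atoms. $\square$

Property 2 gives self-similarity and stationary increments. Conditioning on $W^+$ shows that $Z=Z_{0,1}$ is almost surely nonzero.

## 5. The leading term

Fix $t>0$, and put $z=(t,0)$ and $\Gamma=G(Y_t)$. The next lemma uses the method of Fournier and Printems [FP].

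**Lemma 5.** Almost surely, either $g(Y_t)=0$ or $g$ is differentiable at $Y_t$.

*Proof.* For small $\varepsilon$, (7) gives
$$Y_t=M+g(Y_{t-\varepsilon})N+e .$$
Here $M$ is $\mathcal F_{t-\varepsilon}$-measurable. The variable $N=W(1_{>t-\varepsilon}P_z)$ is Gaussian, independent of $\mathcal F_{t-\varepsilon}$, with variance $c_1\varepsilon^{2H}$ for some $c_1>0$. By (1), (5) and (10), $\|e\|_2\le C\varepsilon^{2H}$.

Let $m>0$, and let $\phi\ge0$ be bounded, Lipschitz and zero on $\{|g|<m\}$. Replace $\phi(Y_t)$ by $\phi(Y_{t-\varepsilon})$, drop $e$, and condition on $\mathcal F_{t-\varepsilon}$. This gives
$$\big|\mathbb E\,\phi(Y_t)e^{i\lambda Y_t}\big|\le C_\phi\Big(\varepsilon^H+|\lambda|\varepsilon^{2H}+e^{-c_1m^2\lambda^2\varepsilon^{2H}/2}\Big).$$
For large $|\lambda|$, take $\varepsilon^H=|\lambda|^{-7/8}$. The bound is then $O(|\lambda|^{-3/4})$, which is square integrable at infinity. Thus the measure $\phi(y)\,\mathbb P\{Y_t\in dy\}$ has a density.

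It follows that the law of $Y_t$ is absolutely continuous on $\{g\ne0\}$. A Lipschitz function is differentiable almost everywhere, so the lemma follows. $\square$

**Lemma 6.** For $w=(s,y)$ with $s\le T+1$, let
$$\Xi(w)=\Phi(w)-g(Y_t)-\Gamma\,\big(V(w)-V(z)\big).$$
Then $\|\Xi(w)\|_k=\rho_z(w)\,\omega_k(w)$, where $\omega_k$ is bounded and $\omega_k(w)\to0$ as $w\to z$.

*Proof.* Boundedness follows from (10). For $w$ near $z$, put $D=u(w)-Y_t$. Then
$$\Xi(w)=\big\{g(Y_t+D)-g(Y_t)-g'(Y_t)D\big\}+g'(Y_t)\,\mathcal R(z,w).$$
The last term is $o(\rho_z(w))$ in $L^k$ by Proposition 3.

On $\{g(Y_t)=0\}$ we have $D=\mathcal R(z,w)$, so the term in braces is at most $C|\mathcal R(z,w)|$. On the complement, it equals $D$ times a bounded variable which tends to zero in probability, by Lemma 5. Since $\|D\|_{2k}\le C\rho_z(w)$, Hölder's inequality finishes the proof. $\square$

**Proof of Theorem 1(b).** Take $K=K_{t,\varepsilon}$. By (8), (11) and Lemma 4,
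$$R_{t,t+\varepsilon}-\Gamma Z_{t,\varepsilon}=O(\varepsilon)+\sum_j(S_j-\Gamma Z^j).$$
By (5), (12) and Lemma 4, the $j$th term has norm at most $C2^{-j(1-2H)}\varepsilon^{2H}$. It therefore suffices to show that each fixed term is $o(\varepsilon^{2H})$.

Fix $j$ and let $\Gamma_j=\mathbb E[\Gamma\mid\mathcal F_{t_j}]$. Since $Y$ is continuous, $\Gamma$ is $\mathcal F_{t-}$-measurable. As $\varepsilon\downarrow0$ we have $t_j\uparrow t$, so $\Gamma_j\to\Gamma$ in every $L^k$ by martingale convergence. This step needs no continuity of $g'$. In particular,
$$\|(\Gamma-\Gamma_j)Z^j\|_k=o(\varepsilon^{2H}).$$

Put $\Xi_j(w)=\Xi(w)+(\Gamma-\Gamma_j)(V(w)-V(z))$. Then
$$S_j-\Gamma_jZ^j=\int K^j\big(\Xi_j-\Xi_j(z_j)\big)\,dW+\Xi_j(z_j)W(K^j).$$
The integrand is predictable, because
$$\Xi_j-\Xi_j(z_j)=\Phi-\Phi(z_j)-\Gamma_j\big(V-V(z_j)\big).$$
By (1), (4) and Lemma 6,
$$\|S_j-\Gamma_jZ^j\|_k\le C[K^j\rho_z\omega_{2k}]+C\varepsilon^{2H}\big(\omega_{2k}(z_j)+\|\Gamma-\Gamma_j\|_{4k}\big).$$
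The second term is $o(\varepsilon^{2H})$. By scaling, the first equals
$$C\varepsilon^{2H}\big[K^j_{0,1}\,\rho_o\;\omega_{2k}(t+\varepsilon\,\cdot\,,\ \varepsilon^{1/\alpha}\,\cdot\,)\big],$$
which is $o(\varepsilon^{2H})$ by dominated convergence. This proves the expansion.

Finally, $\varepsilon^{-2H}Z_{t,\varepsilon}=Z(W^{t,\varepsilon})$. Applying (6) to $|\Gamma|^k$ and $|Z|^k$ gives the limit of the norms. $\square$

## 6. The exact rate in probability

The event in (c) occurs mainly when the denominator is unusually small. Moment bounds alone do not determine its probability. We also need regularity of the remainder as a function of the denominator.

Let $h$ be deterministic with $[h]<\infty$. For a random variable $F=F(W)$, let $F^a$ be its value at the shifted noise $W+a\langle h,\cdot\rangle$. The Cameron–Martin and Girsanov theorems give
$$\mathbb EF^a=\mathbb E[F\mathcal E_a],\qquad \Big(\int\Psi\,dW\Big)^a=\int\Psi^a\,dW+a\langle\Psi^a,h\rangle,\tag{14}$$
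where $\mathcal E_a=\exp(aW(h)-a^2\|h\|_{\mathcal H}^2/2)$. If $|a|\le1$ and $\|h\|_{\mathcal H}\le1$, it follows that $\|F^a\|_k\le C\|F\|_{2k}$.

**Lemma 7.** Let $|a|\le1$ and $\|h\|_{\mathcal H}\le1$. With suprema over $w\in[0,T+1]\times\mathbb R^d$,
$$\sup_w\|u^a(w)-u(w)\|_k\le C|a|\,m_h,\qquad m_h:=\sup_w\langle1_{>-1}P_w,|h|\rangle\le C[h].$$

*Proof.* The bound on $m_h$ follows from Cauchy–Schwarz and (3). By (7) and (14),
$$u^a(w)-u(w)=\int P_w(\Phi^a-\Phi)\,dW+a\big\langle(P_w-P_o)\Phi^a,h\big\rangle .$$
Here $\Phi^a=\Phi$ at times $s\le0$, and both vanish for $s\le-1$. The bounded function $m(s)=\sup_y\|u^a(s,y)-u(s,y)\|_k^2$ therefore satisfies
$$m(s)\le Ca^2m_h^2+C\int_0^s(s-r)^{2H-1}m(r)\,dr .$$
The singular Gronwall lemma gives the claim. $\square$

**Proof of Theorem 1(c).** Let $t\in I$ and $\varepsilon\le1$. Put
$$z=(t,0),\quad K=K_{t,\varepsilon},\quad h=\varepsilon^{-H}K,\quad N=W(h),\quad F=\varepsilon^{-2H}R_{t,t+\varepsilon},\quad \eta=\varepsilon^H/\delta .$$
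Then $N$ is standard normal, and the probability in question is $\mathbb P\{|N|<\eta|F|\}$. All constants below are uniform in $t$ and $\varepsilon$.

*Step 1: regularity in the direction $h$.* By Lemma 2, $[h]\le C$ and $m_h\le C\varepsilon^H$. By (7) and (14),
$$\varepsilon^{2H}(F^a-F)=\int K(\Phi^a-\Phi)\,dW-\big(g(Y_t^a)-g(Y_t)\big)W(K)+a\big\langle K(\Phi^a-g(Y^a_t)),h\big\rangle .$$
Let $|a|\le1$. By Lemma 7 and (4), the first two terms have $L^2$ norm at most $C|a|\varepsilon^{2H}$. For the third, (10) gives
$$\|\Phi^a(w)-g(Y_t^a)\|_2\le C\|\Phi(w)-g(Y_t)\|_4\le C\rho_z(w).$$
Its norm is thus at most $C|a|\,[K\rho_z]\,[h]\le C|a|\varepsilon^{2H}$. Together with (a), this gives
$$\|F\|_2\le C,\qquad \|F^a-F\|_2\le C|a|.\tag{15}$$

Write $F=f(N,W^\perp)$, where $W^\perp$ is the restriction of $W$ to $h^\perp$ and is independent of $N$. Then $F^a=f(N+a,W^\perp)$.

The normal density is bounded below on $[-1,1]$. By (15), $f$ and its difference quotients in the first variable are therefore bounded in $L^2((-1,1)\times\Omega)$. A weak limit of these quotients is a weak derivative of $f$. Hence $f(\cdot,W^\perp)$ lies almost surely in the Sobolev space $W^{1,2}(-1,1)$, with expected squared norm at most $C$.

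Take the continuous version and write it as $f(n)$. Let $B$ be the sum of its supremum norm and its $\frac12$-Hölder seminorm on $[-1,1]$. Then $B$ is independent of $N$, and $\mathbb EB^2\le C$ by the Sobolev embedding.

*Step 2: integrating out $N$.* If $|n|<\min(1,\eta B)$, then $\eta|f(n)-f(0)|\le(\eta B)^{3/2}$. Within $(-1,1)$, the set $\{n:|n|<\eta|f(n)|\}$ therefore lies between the two sets
$$\big\{n:\ |n|<\eta|f(0)|\pm(\eta B)^{3/2}\big\}.$$

The function $\Pi(x)=\mathbb P\{|N|<\min(x,1)\}$ is $1$-Lipschitz on $\mathbb R$, and $|\Pi(x)-\sqrt{2/\pi}\,x|\le x^2$ for $x\ge0$. Moreover, $\mathbb P\{1\le|N|<\eta|F|\}\le C\eta^2$ by Chebyshev's inequality. Conditioning on $W^\perp$, we obtain, for $\eta\le1$,
$$\mathbb P\{|N|<\eta|F|\}=\sqrt{2/\pi}\;\eta\,\mathbb E|f(0)|+O(\eta^{3/2}).\tag{16}$$
This proves the uniform bound in (c), which is trivial for $\eta>1$.

*Step 3: the constant.* Fix $t>0$. For $0<b\le1$, the Hölder bound gives
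$$\Big|\,\mathbb E|f(0)|-\mathbb E\big[|F|\,\big|\,|N|<b\big]\Big|\le C\sqrt b .$$
By (b) and (6), as $\varepsilon\downarrow0$,
$$\mathbb E\big[|F|\,\big|\,|N|<b\big]\to\mu_b\,\mathbb E|G(Y_t)|,\qquad \mu_b:=\mathbb E\big[|Z|\,\big|\,|X_1|<b\big].$$

Since $A_1$ lies in the second chaos, it is a quadratic polynomial in $X_1$ whose coefficients are square integrable and independent of $X_1$. This defines $\mu=\mathbb E[|A_1|\mid X_1=0]$ and shows that $\mu_b\to\mu<\infty$ as $b\downarrow0$. Conditioning on $W^+$ and using Lemma 4,
$$\mu_b\ge\inf_{x\in\mathbb R}\mathbb E|A_1^--x|>0,$$
so $\mu>0$. Letting $\varepsilon\downarrow0$ and then $b\downarrow0$ gives $\mathbb E|f(0)|\to\mu\,\mathbb E|G(Y_t)|$. Substitute this in (16). $\square$

## 7. Nondegeneracy

Fix $t>0$.

**Lemma 8.** Suppose that $|\phi(x)-\phi(y)|\le C(1+|x|+|y|)|x-y|$ for all $x,y$. If $\phi'(Y_t)$ exists and equals zero almost surely, then $\phi(Y_t)$ is almost surely constant.

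*Proof.* Put $F=\phi(Y_t)$, and take $h\in C_c^\infty$ with $\|h\|_{\mathcal H}\le1$. By Lemma 7, $\|Y_t^b-Y_t\|_k=O(|b|)$ for every $k$.

The difference $F^b-F$ equals $Y_t^b-Y_t$ times a variable which is bounded in every $L^k$ and tends to zero in probability as $b\to0$. Hence $\|F^b-F\|_2=o(|b|)$. For every real $a$, (14) gives
$$\mathbb EF^{a+b}-\mathbb EF^a=\mathbb E[(F^b-F)\mathcal E_a]=o(|b|).$$
Thus $a\mapsto\mathbb EF^a$ is constant, so $F-\mathbb EF$ is orthogonal to every $\mathcal E_a$. As $a$ and $h$ vary, these exponentials span a dense subspace of $L^2(\sigma(W))$. $\square$

**Lemma 9.** The support of the law of $Y_t$ is invariant under the flow $(\Theta_a)_{a\in\mathbb R}$ of the equation $\dot y=g(y)$.

*Proof.* Fix $a$. Choose $\varphi\in C_c^\infty(\mathbb R^d)$ such that the bounded Lipschitz function $\chi=\Lambda*\varphi$ has $\chi(0)=a$. Let $\tau=t-\varepsilon$, and let $\tilde u$ be the solution evaluated at the noise shifted by $\varepsilon^{-1}1_{(\tau,t]}(s)\varphi(y)$. By Cameron–Martin, $\tilde u(t,0)$ lies almost surely in the support of $Y_t$.

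For $\tau<s\le t$, (14) gives
$$\tilde u(s,y)=p_{s-\tau}*u(\tau,\cdot)(y)+\int1_{>\tau}P_{(s,y)}\,g(\tilde u)\,dW+\frac1\varepsilon\int_\tau^sp_{s-r}*\big(\chi\,g(\tilde u(r,\cdot))\big)(y)\,dr .$$
Compare this with $\bar u(s,y)=\Theta_{\chi(y)(s-\tau)/\varepsilon}(u(\tau,y))$, which solves
$$\bar u(s,y)=u(\tau,y)+\frac1\varepsilon\int_\tau^s\chi(y)\,g(\bar u(r,y))\,dr .$$

By (9), the maps $y\mapsto\bar u(s,y)$ and $y\mapsto\chi(y)g(\bar u(s,y))$ are bounded and uniformly continuous into $L^2$, uniformly in $s$ and in small $\varepsilon$. Convolution with $p_r$, for $0<r\le\varepsilon$, therefore changes them by $o(1)$, uniformly.

Let $m(s)=\sup_{\tau\le r\le s,\,y}\|\tilde u(r,y)-\bar u(r,y)\|_2$. This is finite for each $\varepsilon$, by (14). Subtracting the two equations gives
$$m(s)\le o(1)+C\varepsilon^H(1+m(s))+\frac C\varepsilon\int_\tau^sm(r)\,dr .$$
Gronwall's lemma gives $m(t)\to0$. Hence $\tilde u(t,0)\to\Theta_a(Y_t)$ in $L^2$, and $\Theta_a(Y_t)$ lies almost surely in the support. Continuity of $\Theta_a$ finishes the proof. $\square$

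**Proof of Theorem 1(d).** Suppose that $G(Y_t)=0$ almost surely. The function $g^2$ has derivative zero at every zero of $g$. By Lemma 5, it therefore has derivative zero at $Y_t$ almost surely. By Lemma 8, $g(Y_t)^2$ equals a constant $c_0$.

Suppose $c_0>0$. By Lemma 9, the orbit of a point of the support stays in $\{g^2=c_0\}$. It moves with constant nonzero velocity, so it covers $\mathbb R$. Then $g$ is constant, contrary to assumption.

Suppose $c_0=0$. Choose a bounded open interval $J$ containing $\mathbb EY_t$ on which $g\ne0$. Then $Y_t\notin J$ almost surely. Apply Lemma 8 to a smooth function that equals $0$ to the left of a compact subinterval of $J$ and $1$ to its right. It follows that $Y_t$ lies almost surely on one side of $J$. This contradicts $\mathbb EY_t\in J$. $\square$

## 8. Proof of Theorem 1(e)

Fix $t>0$ and put $\Gamma=G(Y_t)$.

**Failure of almost sure convergence.** Let
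$$e_\varepsilon(r)=\varepsilon^{-2H}\big(R_{t,t+\varepsilon r}-\Gamma Z_{t,\varepsilon r}\big).$$
By (b), $e_\varepsilon(r)\to0$ in probability for each $r$. Part (a), identity (13) for two intervals, and Lemma 4 give
$$\|e_\varepsilon(r)-e_\varepsilon(r')\|_k\le C_M|r-r'|^H\qquad(r,r'\in[0,M])$$
for small $\varepsilon$. By Kolmogorov's tightness criterion, $e_\varepsilon\to0$ locally uniformly in probability.

Let $\tau=\inf\{r\ge1:X_r=0\}$, which is finite by the law of the iterated logarithm for fBm. It is a function of $W^+$. Conditioning on $W^+$ and using Lemma 4, we see that $\zeta:=A_\tau$ is almost surely nonzero.

Let $(\tau_\varepsilon,\zeta_\varepsilon)$ be the same pair built from $W^{t,\varepsilon}$. Its law does not depend on $\varepsilon$, and
$$X_{t+\varepsilon\tau_\varepsilon}=X_t,\qquad \varepsilon^{-2H}(Y_{t+\varepsilon\tau_\varepsilon}-Y_t)=\Gamma\zeta_\varepsilon+e_\varepsilon(\tau_\varepsilon).$$
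Consequently $\varepsilon\tau_\varepsilon\to0$ in probability, and
$$\mathbb P\{\Gamma\ne0,\ Y_{t+\varepsilon\tau_\varepsilon}=Y_t\}\to0 .$$

Apply the Borel–Cantelli lemma along a sufficiently fast sequence of values of $\varepsilon$. Almost surely on $\{\Gamma\ne0\}$, there are positive $s_n\to0$ with $X_{t+s_n}=X_t$ and $Y_{t+s_n}\ne Y_t$. Both paths are continuous, and $X$ is constant on no interval. So $|Q_{t,\cdot}|$ is unbounded near each $s_n$.

**$Y$ is not a function of $X$.** Replace $W^-$ by an independent copy, keep $W^+$, and mark the resulting objects with a tilde. Then $\tilde X=X$ and $\tilde A^+=A^+$.

On the event $\Omega_0=\{\tilde Y=Y\}$, the two remainders agree and $\tilde\Gamma=\Gamma$. Subtracting the two expansions in (b) gives
$$1_{\Omega_0}\,\Gamma\cdot\varepsilon^{-2H}\Big((A^-_{t+\varepsilon}-A_t^-)-(\tilde A^-_{t+\varepsilon}-\tilde A_t^-)\Big)\to0\quad\text{in probability}.$$
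The rescaled difference has the law of $A_1^--\tilde A_1^-$, which has no atoms. Hence $\mathbb P(\Omega_0\cap\{\Gamma\ne0\})=0$. If $Y$ were a measurable function of $X$, then $\Omega_0$ would have probability one, and so $\Gamma=0$ almost surely. $\square$

## 9. Why the matched start is needed at time zero

Let $u_0\equiv y_0$ with $g(y_0)\ne0$. Then $\|u(s,y)-y_0\|_2\le Cs^H$, so
$$Y_\varepsilon-y_0=g(y_0)\,W(1_{>0}K_{0,\varepsilon})+O_{L^2}(\varepsilon^{2H}).$$
Thus $\varepsilon^{-H}(Y_\varepsilon-y_0)$ converges in law to a centered normal variable with variance
$$g(y_0)^2\,\|1_{>0}K_{0,1}\|_{\mathcal H}^2<g(y_0)^2 .$$

Suppose that $Q_{t,\varepsilon}\to g(Y_t)$ in probability uniformly over $t\in(0,T]$, for some coupling of $Y$ with a standard fBm. Letting $t\downarrow0$ at fixed $\varepsilon$, Fatou's lemma gives $Q_{0,\varepsilon}\to g(y_0)$ in probability. The limiting variance would then be $g(y_0)^2$, a contradiction.

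So the supremum in [KSXZ, Theorem 1.1] should be taken over $[t_*,T]$. With the matched start, Theorem 1(a) and the bound in (c) hold on all of $[0,T]$.

## References

[BG] R. Blumenthal, R. Getoor, *Some theorems on stable processes*, Trans. Amer. Math. Soc. 95 (1960).

[BJ] K. Bogdan, T. Jakubowski, *Estimates of heat kernel of fractional Laplacian perturbed by gradient operators*, Comm. Math. Phys. 271 (2007).

[D] R. Dalang, *Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s*, Electron. J. Probab. 4 (1999).

[FK] M. Foondun, D. Khoshnevisan, *On the stochastic heat equation with spatially-colored random forcing*, Trans. Amer. Math. Soc. 365 (2013).

[FKM] M. Foondun, D. Khoshnevisan, P. Mahboubi, *Analysis of the gradient of the solution to a stochastic heat equation via fractional Brownian motion*, Stoch. Partial Differ. Equ. Anal. Comput. 3 (2015).

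[FP] N. Fournier, J. Printems, *Absolute continuity for some one-dimensional processes*, Bernoulli 16 (2010).

[H] M. Hairer, *A theory of regularity structures*, Invent. Math. 198 (2014).

[HL] J. Hu, C. Y. Lee, *On the spatio-temporal increments of nonlinear parabolic SPDEs and the open KPZ equation*, arXiv:2508.05032.

[HP] M. Hairer, É. Pardoux, *A Wong–Zakai theorem for stochastic PDEs*, J. Math. Soc. Japan 67 (2015); arXiv:1409.3138.

[KKM] D. Khoshnevisan, K. Kim, C. Mueller, *Small-ball constants, and exceptional flat points of SPDEs*, arXiv:2312.05789.

[KLPX] D. Khoshnevisan, C. Y. Lee, F. Pu, Y. Xiao, *Uniform dimension theorems for parabolic SPDEs*, arXiv:2511.04938.

[KSXZ] D. Khoshnevisan, J. Swanson, Y. Xiao, L. Zhang, *Weak existence of a solution to a differential equation driven by a very rough fBm*, arXiv:1309.3613.

[L] K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).

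[MT] C. Mueller, R. Tribe, *Hitting properties of a random string*, Electron. J. Probab. 7 (2002).

[QTWX] B. Qian, M. Tong, R. Wang, Y. Xiao, *Local linearization and exact oscillations for the nonlinear stochastic heat equation with spatially rough noise*, arXiv:2610.19535.

[WX] R. Wang, Y. Xiao, *Temporal properties of the stochastic fractional heat equation with spatially-colored noise*, Theory Probab. Math. Statist. 110 (2024).

[ZQ] B. Zhang, B. Qian, *Temporal properties of the stochastic fractional heat equation with rough dependence in space*, arXiv:2607.28167.
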